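\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\DD}{\mathcal D}
\newcommand{\BB}{\mathcal B}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\vt}{\tilde v}

\title{Fronts guided by an environmental gradient under nonlocal competition: the state behind the front}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study invasions for the equation
$$
\partial_t u-\Delta u=\Big(r(y-\phi(x))-\int_\R u(t,x,y')\,dy'\Big)u,\qquad x\in\R^d,\ y\in\R,
$$
which describes a population whose best adapted trait $\phi(x)$ depends on the position. For a linear gradient $\phi(x)=Bx_1$, traveling waves are known to exist, but the state that they leave behind had been identified only for $B=0$. We prove that if $0\le B\le\sqrt3$, then for every even single-peaked growth rate $r$ that allows persistence, there is a unique positive stationary state. Every invasion converges to it, and every traveling wave connects to it. The bound $\sqrt3$ is independent of $r$ and comes from an inequality of Onofri type.

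We extend uniqueness and convergence to slowly bending $\phi$ and, under a condition on the local growth rates, construct transition fronts along the graph of $\phi$. We also show that some bound on the slope is necessary. Quadratic selection never produces a Turing instability, but arbitrarily small perturbations of it do when $B$ is large, and other stationary states then appear.
\end{abstract}

\section{Introduction}

Our subject is the invasion problem for the nonlocal reaction-diffusion equation
\begin{equation}\label{main}
\partial_t u-\Delta u=\big(r(y-\phi(x))-\bar u\big)u,\qquad \bar u(t,x)=\int_\R u(t,x,y')\,dy',
\end{equation}
where $x\in\R^d$, $y\in\R$ and the Laplacian acts on both variables. We consider three kinds of functions $\phi$: linear with a moderate slope, curved, and linear with a steep slope. In each case the question is which state the population leaves behind as it spreads.

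Here $u$ is the density of individuals with position $x$ and phenotypic trait $y$. Diffusion accounts for migration and mutation. The growth rate is largest at the trait $\phi(x)$, and all individuals at a given place compete with each other. A model of this kind was proposed by Desvillettes, Ferri\`ere and Pr\'evost \cite{DFP}, whose simulations show a front moving along the graph of $\phi$.

To explain this observation, Berestycki and Chapuisat \cite{BC} took $\phi$ linear and replaced $\bar u$ by $u$. The resulting local equation has a comparison principle, and a rotation reduces it to $\phi=0$. They proved that a unique profile invades the habitat, so that the environment alone determines the final distribution of traits. Neither tool is available for \eqref{main}. The nonlocal term destroys the comparison principle, and the rotation tilts the lines along which $u$ is integrated.

For $\phi(x)=Bx_1$, Alfaro, Coville and Raoul \cite{ACR} constructed traveling waves of \eqref{main}, with a positive lower bound behind the front. They left open the behavior there, and raised the possibility of a Turing instability. Alfaro, Berestycki and Raoul \cite{ABR} determined the spreading speed. Berestycki, Jin and Silvestre \cite{BJS} identified the invading state for $B=0$, where the variables separate. For nonlinear $\phi$, Alfaro and Peltier \cite{AP} obtained stationary states when $\|\phi\|_\infty$ is small, and pulsating fronts when $\phi$ is also periodic, by the implicit function theorem. To our knowledge, convergence behind the front was not known for any $B\neq0$.

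\begin{notation}
We write $z=y-\phi(x)$, and $\BB_R$ is the ball of radius $R$ about $0$ in $\R^{d+1}$. The function $\phi$ is always Lipschitz continuous. Solutions of \eqref{main} are nonnegative, bounded and in $W^{2,1}_{p,\rm loc}$ for all finite $p$, with $\bar u$ finite. An \emph{entire} solution is defined for all $t\in\R$. It is \emph{persistent} if $\inf_{t,x}u(t,x,\phi(x))>0$. An initial datum is \emph{admissible} if it is continuous, $0\le u_0\le Ce^{-|z|}$ and $u_0\not\equiv0$.
\end{notation}

Our only standing assumption on the growth rate is that
\begin{equation}\label{H}
r\text{ is locally Lipschitz, even, nonincreasing on }[0,\infty),\text{ and } r(\pm\infty)=-\infty .
\end{equation}
For $B\ge0$, define the principal eigenvalue $\lambda_B$ and eigenfunction $\Gamma_B$ by
\begin{equation}\label{eig}
(1+B^2)\Gamma_B''+r\Gamma_B=\lambda_B\Gamma_B,\qquad \Gamma_B>0,\qquad \int_\R\Gamma_B=1 .
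\end{equation}
The number $\lambda_B$ decreases with $B$. When $\phi(x)=Bx_1$ and $\lambda_B<0$, localized populations die out \cite{ACR}. When $\lambda_B>0$, equation \eqref{main} has the stationary solution
$$
V=\lambda_B\Gamma_B(y-Bx_1),
$$
which we call the \emph{cline}. We set
$$
c^*=2\sqrt{\frac{\lambda_B}{1+B^2}},\qquad W=\{c\in\R^d:\ |c|^2+B^2c_1^2<4\lambda_B\}.
$$
Our main result is the following.

\begin{theorem}\label{T1}
Let $\phi(x)=Bx_1$ with $0\le B\le\sqrt3$ and $\lambda_B>0$.
\begin{itemize}
\item[i)] The cline $V$ is the only persistent entire solution of \eqref{main}.
\item[ii)] For every admissible initial datum and every compact set $K\subset W$,
$$
\lim_{t\to\infty}\ \sup_{x\in tK,\ y\in\R}|u-V|=0 .
$$
If the datum has compact support, then for each $\delta>0$ we also have $u\to0$ uniformly for $x\notin(1+\delta)tW$.
\item[iii)] Let $U(x_1-ct,z)\not\equiv0$ be a solution with $c\ge0$. If $c<c^*$, then $U\equiv V$. If $c\ge c^*$, then $U(s,\cdot)\to V$ uniformly as $s\to-\infty$.
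\end{itemize}
In particular, $V$ is the only nonzero stationary solution.
\end{theorem}

It is proved in \cite{ACR} that if $\lambda_B>0$ and $r(z)\le\delta^{-1}-\delta z^2$ for some $\delta>0$, then for each $c\ge c^*$ there is a positive bounded wave $U(x_1-ct,z)$ with $U(s,\cdot)\to0$ uniformly as $s\to+\infty$. Theorem \ref{T1} turns these waves into fronts with both limits prescribed.

\begin{corollary}\label{C1}
Under the assumptions of Theorem \ref{T1} and this bound on $r$, a traveling front with $U(-\infty,\cdot)=V$ and $U(+\infty,\cdot)=0$ exists if and only if $c\ge c^*$.
\end{corollary}

Thus the conclusions of \cite{BC} on the invading state hold for the nonlocal model whenever the line of optimal traits makes an angle of at most $60^\circ$ with the space axis. The strength and shape of selection play no role. In the standard example $r(z)=1-Az^2$, one has $\lambda_B=1-\sqrt{A(1+B^2)}$. For $A\ge1/4$ the theorem then covers every slope with $\lambda_B>0$.

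We next allow $\phi$ to bend. Fix $0\le B_1\le B_2\le\sqrt3$. Let $\FF_\ep$ be the class of $2$-Lipschitz functions $\phi$ such that for each $x_0$ there is $b\in\R^d$ with
\begin{equation}\label{flat}
B_1\le|b|\le B_2,\qquad |\phi(x_0+x)-\phi(x_0)-b\cdot x|\le\ep\quad\text{for }|x|\le1/\ep .
\end{equation}
This class contains every $\phi$ with $B_1\le|\nabla\phi|\le B_2$ and $|D^2\phi|\le\ep^3$. Its members need not be bounded, periodic, or close to any one linear function.

\begin{theorem}\label{T2}
Assume $\lambda_{B_2}>0$. There is $\ep>0$ such that the following holds for every $\phi\in\FF_\ep$.
\begin{itemize}
\item[i)] Equation \eqref{main} has exactly one persistent entire solution $V_\phi$. It is stationary, and every solution with an admissible datum converges to it, locally uniformly in $x$ and uniformly in $y$.
\item[ii)] If $d=1$ and $\lambda_{B_1}<2\lambda_{B_2}$, there are an entire solution $u$ and a function $X(t)$ with $0<\inf X'\le\sup X'<\infty$ such that, uniformly in $(t,y)$,
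$$
u-V_\phi\to0\ \text{ as }x-X(t)\to-\infty,\qquad u\to0\ \text{ as }x-X(t)\to+\infty .
$$
\end{itemize}
\end{theorem}

The solution in ii) is a generalized transition front in the sense of Berestycki and Hamel \cite{BH}, and it travels along the graph of $\phi$. A condition of the form $\lambda_{B_1}<2\lambda_{B_2}$ already appears for the scalar Fisher-KPP equation \cite{NRRZ,Z}. For $r=1-Az^2$ with $A<1/9$, it holds on the whole range $B_1=0$, $B_2=\sqrt3$.

Our last theorem answers the question of \cite{ACR} about Turing instabilities. The linearization of \eqref{main} at the cline is
\begin{equation}\label{lin}
\partial_th-\Delta h=(r-\lambda_B)h-V\bar h .
\end{equation}
A \emph{mode} is a nonzero solution $e^{\mu t+ikx}f(z)$ with $k\in\R$, $f\in H^1$ and $zf\in L^2$.

\begin{theorem}\label{T3}
Let $d=1$ and $\phi(x)=Bx$.
\begin{itemize}
\item[i)] If $r$ is quadratic and $\lambda_B>0$, every mode has $\operatorname{Re}\mu<0$, whatever the value of $B$.
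\item[ii)] For each $\ep>0$ there is a smooth even convex function $g$, equal to $z^2$ for $|z|\ge1$ and with $\|g-z^2\|_{C^2}\le\ep$, that has the following property. Let $B$ be large enough and $r=r_0-(1+B^2)g$. For all large $r_0$ there is a mode with $\mu>0$. For some values of $r_0$, equation \eqref{main} has positive stationary solutions that are periodic along the line $y=Bx$ and differ from $V$.
\end{itemize}
\end{theorem}

Theorem \ref{T1} is therefore false without a restriction on $B$. Phenotypic clusters along a gradient, and their sensitivity to the shape of the model functions, were found in related models by Leimar, Doebeli and Dieckmann \cite{LDD} through simulations and an analytical approximation. We do not claim that $\sqrt3$ is optimal. Global convergence for quadratic $r$ and $B>\sqrt3$ remains open, and we do not address the uniqueness of fronts.

Let us explain the proof of Theorem \ref{T1}. We use the classical Volterra function
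$$
\Phi(v)=e^v-1-v,\qquad v=\log(u/V).
$$
It has been applied to nonlocal equations whose competition operator has a sign; see \cite{P,GG}. The usual weight, built from the adjoint eigenfunction as in \cite{MMP}, would be $\Gamma_B^2$, but the competition term then has no sign. We use instead $\Gamma_B\chi$, where $\chi$ solves a resolvent equation. With this weight, the terms coupling the total density to the distribution of traits cancel exactly. What remains is an inequality in the trait variable alone. We prove it with the constant $1/4$ for all even single-peaked weights, and this gives the condition $1+B^2\le4$.

Section \ref{s2} contains bounds valid for every $\phi$. Theorem \ref{T1} is proved in sections \ref{s3} and \ref{s4}, Theorem \ref{T2} in sections \ref{s5} and \ref{s6}, and Theorem \ref{T3} in section \ref{s7}.

\section{Preliminary results}\label{s2}

We assume $r(0)>0$, which holds whenever some $\lambda_B$ is positive. Constants in this section depend on $\phi$ only through a bound on its Lipschitz constant. Let $\phi^\sharp$ be a mollification of $\phi$ at unit scale, and set $\Theta=1/\cosh(y-\phi^\sharp(x))$. Then
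$$
C^{-1}e^{-|z|}\le\Theta\le Ce^{-|z|},\qquad|\nabla\Theta|+|\Delta\Theta|\le C\Theta .
$$

\begin{lemma}\label{MP}
Let $w$ be continuous and bounded above on $\R\times\{|z|\ge R\}$. Assume that $w\le0$ for $|z|=R$, and that $\partial_tw-\Delta w\le-w$ wherever $w>0$. Then $w\le0$. The same holds for $t\ge0$ if $w(0,\cdot)\le0$.
\end{lemma}
\begin{proof}
Extended by zero, $w_+$ is a bounded subsolution of $\partial_tw=\Delta w-w$ in the whole space. Hence $\sup w_+(t)\le e^{s-t}\sup w_+(s)$ for $s<t$.
\end{proof}

\begin{lemma}\label{bound}
If $u_0$ is continuous and $0\le u_0\le M\Theta$, the Cauchy problem has a unique global solution, and $u\le C_M\Theta$. Every entire solution satisfies $\bar u\le r(0)$ and $u\le C\Theta$, with $C$ independent of the solution.
\end{lemma}
\begin{proof}
For large $C$, the function $e^{Ct}\Theta$ is a supersolution of $\partial_t-\Delta-r$. The map $u\mapsto\bar uu$ is locally Lipschitz for the norm $\|u/\Theta\|_\infty$. The contraction principle therefore gives a unique solution, which is global since $0\le u\le Me^{Ct}\Theta$.

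Integration in $y$ gives $\partial_t\bar u-\Delta_x\bar u\le(r(0)-\bar u)\bar u$ in distributions. Thus $\bar u\le\max(r(0),\sup\bar u_0)$. Comparison with the heat equation gives $u(t+1)\le e^{r(0)}e^{\Delta}u(t)\le e^{r(0)}\sup\bar u(t)$, so $u$ is uniformly bounded. Choose $R$ so that $r\le-1$ and $(\Delta+r)\Theta\le0$ for $|z|\ge R$. Lemma \ref{MP}, applied to $u-C_M\Theta$, gives the first assertion.

For an entire solution, this last step first gives $u\le C\|u\|_\infty\Theta$. Comparison with the logistic equation from an initial time tending to $-\infty$ gives $\bar u\le r(0)$. Repeating the last two steps yields the universal bound.
\end{proof}

We will often translate a point $(t_j,x_j,\phi_j(x_j))$ to the origin and pass to the limit. If $u_j\le M\Theta$, parabolic estimates give a subsequence along which the translates of $\phi_j$ and $u_j$ converge locally uniformly. Because of the bound in $z$, the convergence is uniform in $y$ and $\bar u_j$ converges too. The limit thus solves \eqref{main} for the limiting function $\phi$.

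The next two lemmas replace the comparison principle at low density. Similar arguments appear in \cite{HR,ABR}.

\begin{lemma}\label{small}
For all $M,R,\delta>0$ there is $\eta>0$ with the following property. If $u\le M\Theta$ is a solution on $[t-1,t]$, $|y-\phi(x)|\le R$ and $u(t,x,y)\le\eta$, then $\bar u(t,x)<\delta$, and $u(t,\cdot)<\delta$ on $(x,y)+\BB_R$.
\end{lemma}
\begin{proof}
Otherwise a limit of translates is a solution that vanishes at one point at its final time without vanishing identically at that time. This contradicts the strong maximum principle.
\end{proof}

\begin{lemma}\label{pers}
For all $M,R,\delta>0$ there is $\eta>0$ with the following property. Let $P(t)=P_0+tq$ stay on the graph of $\phi$. Let $0<\Psi\le1$ in $\BB_R$ and $\Psi=0$ on $\partial\BB_R$, and assume that for all $t$,
$$
\Delta\Psi+q\cdot\nabla\Psi+r\big(z(P(t)+\cdot)\big)\Psi\ge2\delta\Psi .
$$
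If $u\le M\Theta$ is a solution for $t\ge t_0-1$ and $u(t_0,P(t_0)+\cdot)\ge\theta\Psi$, then
$$
u(t,P(t)+\cdot)\ge\min\big(\theta e^{\delta(t-t_0)},\eta\big)\Psi\qquad\text{for }t\ge t_0 .
$$
\end{lemma}
\begin{proof}
In the fixed frame, the right-hand side is a subsolution $\underline u\le\eta$ of $\partial_t-\Delta-r+\delta$. If $\eta$ is small, Lemma \ref{small} gives $\bar u<\delta$ wherever $u<\underline u$, so $u$ is a supersolution there. The maximum principle gives $(\underline u-u)_+=0$.
\end{proof}

\section{The case of a linear gradient. Asymptotic profiles.}\label{s3}

In this section $\phi(x)=Bx_1$, $a=1+B^2\le4$, $\lambda=\lambda_B>0$ and $\Gamma=\Gamma_B$.

The function $\Gamma$ is even, and $\Gamma'/\Gamma\to-\infty$ as $z\to+\infty$. Indeed, for any $k>0$ we have $(\Gamma'+k\Gamma)'\ge k(\Gamma'+k\Gamma)$ for large $z$. Since $\Gamma$ is bounded, $\Gamma'+k\Gamma\le0$ there. As $\Gamma$ is convex near infinity, both $\Gamma$ and $\Gamma'$ decay faster than any exponential.

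\subsection{The weight}

\begin{lemma}\label{chi}
There is a positive even solution of
\begin{equation}\label{eqchi}
a\chi''+(r-\lambda)\chi=\lambda(\chi-1)
\end{equation}
with $\chi$ and $\chi'$ bounded. It is nonincreasing on $[0,\infty)$ and is not constant on any half-line. Moreover,
\begin{equation}\label{wr}
a(\Gamma\chi'-\chi\Gamma')'=\lambda\Gamma(\chi-1),\qquad\int\Gamma\chi=1 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal L=-a\partial_z^2+2\lambda-r$. Since $\mathcal L\Gamma=\lambda\Gamma>0$, this operator satisfies the maximum principle on bounded intervals. Let $\chi_n$ solve $\mathcal L\chi_n=\lambda$ on $(-n,n)$ with $\chi_n(\pm n)=0$. It is even, positive and increasing in $n$. If $M\lambda\Gamma\ge r-\lambda$, then $1+M\Gamma$ is a supersolution and bounds $\chi_n$. On $(0,n)$ we have $\mathcal L\chi_n'=r'\chi_n\le0$, with $\chi_n'(0)=0$ and $\chi_n'(n)\le0$. Hence $\chi_n'\le0$ there.

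The limit $\chi$ solves \eqref{eqchi}. It is bounded and $\chi''$ is bounded below, so $\chi'$ is bounded. If $\chi$ were constant on a half-line, $r$ would be constant there too. The first identity in \eqref{wr} follows from \eqref{eig} and \eqref{eqchi}, and the second follows by integrating it.
\end{proof}

\subsection{An inequality of Onofri type}

\begin{theorem}\label{ono}
Let $q$ be continuous on $[0,1]$, symmetric about $1/2$, nondecreasing on $[0,1/2]$ and of mean zero. Define $Q$ by $Q''=-q$ and $Q(0)=Q'(0)=0$. Then $Q\ge0$, and
\begin{equation}\label{onofri}
\int_0^1q\,\Phi(v)\,ds\le\frac12\int_0^1Q\,v'^2\,ds
\end{equation}
for every locally Lipschitz $v\in L^1(0,1)$ with $\int_0^1e^v=1$.
\end{theorem}
\begin{proof}
\emph{Step 1: reductions.} For $0<\alpha<1/2$, let $q_\alpha=\mathbf 1_{[\alpha,1-\alpha]}-(1-2\alpha)$. Then $q=\int_0^{1/2}q_\alpha\,dq(\alpha)$, and both sides of \eqref{onofri} are linear in $q$. It is thus enough to treat $q_\alpha$. The corresponding $Q_\alpha\ge0$ is symmetric, with
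$$
2Q_\alpha=(1-2\alpha)s^2\ \text{ on }[0,\alpha],\qquad 2Q_\alpha=2\alpha s(1-s)-\alpha^2\ \text{ on }[\alpha,1-\alpha].
$$

We may also assume that $v$ is constant near $0$ and near $1$. Indeed, since $\Phi(v)\in L^1$, there are $s_n\to0$ with $s_n[\Phi(v(s_n))+\Phi(v(1-s_n))]\to0$. Extend $v|_{[s_n,1-s_n]}$ continuously by constants, and add a constant to restore the normalization. The resulting functions satisfy $|v_n'|\le|v'|$ and $\Phi(v_n)\to\Phi(v)$ in $L^1$.

\emph{Step 2: a pointwise inequality.} Set
$$
G(s)=\int_0^se^v,\qquad \eta(s)=\log\frac{G(s)}s,\qquad Y(s)=s\eta(s)-\int_0^sv .
$$
Differentiating $\eta'+1/s=e^v/G$ gives $\eta''=v'\eta'-\eta'^2+(v'-2\eta')/s$. Hence
\begin{equation}\label{point}
Y''=s\eta''+2\eta'-v'=s(v'\eta'-\eta'^2)\le\frac s4v'^2 .
\end{equation}
Since $Y=0$ near $0$, we have $Y(t)=\int_0^t(t-s)Y''(s)\,ds$. The kernel
$$
k(s)=\alpha(1-\alpha-s)_+-(1-\alpha)(\alpha-s)_+
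$$
equals $(1-2\alpha)s$ on $[0,\alpha]$, so it is nonnegative. Therefore
$$
\alpha Y(1-\alpha)-(1-\alpha)Y(\alpha)\le\frac14\int_0^1sk(s)v'^2 .
$$
We add the same inequality for $v(1-s)$, and use $sk(s)+(1-s)k(1-s)=2Q_\alpha(s)$. With $G_1=G(\alpha)$ and $G_2=1-G(1-\alpha)$, the result is
\begin{equation}\label{cross}
\alpha(1-\alpha)\log\frac{\alpha^2(1-G_1)(1-G_2)}{(1-\alpha)^2G_1G_2}-\int_0^1q_\alpha v\le\frac12\int_0^1Q_\alpha v'^2 .
\end{equation}

\emph{Step 3: conclusion.} Let $\beta=(G_1+G_2)/2<1/2$. Then
$$
\frac{(1-G_1)(1-G_2)}{G_1G_2}=1+\frac{1-2\beta}{G_1G_2}\ge\frac{(1-\beta)^2}{\beta^2}.
$$
The function $\ell(s)=\log\frac{1-s}s$ is convex on $(0,1/2]$, and $\ell'(\alpha)=-1/(\alpha(1-\alpha))$. The first term in \eqref{cross} is therefore at least
$$
2\alpha(1-\alpha)\big(\ell(\beta)-\ell(\alpha)\big)\ge2(\alpha-\beta)=\int_0^1q_\alpha(e^v-1).
$$
This proves \eqref{onofri}.
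\end{proof}

Integrating \eqref{point} against $1-s$ gives $\log\int e^v-\int v\le\frac14\int s(1-s)v'^2$. This is Onofri's inequality \cite{O} for axially symmetric functions on the sphere, which explains the name. See \cite{DEJ} for a survey of its proofs.

\subsection{Dissipation in the trait variable}

For a function $v$ of $z$, define
$$
\DD(v)=\int\Gamma\chi v'^2-\lambda\int\Gamma(\chi-1)\Phi(v)+\lambda\int\Gamma(e^v-1)\int\Gamma\chi(e^v-1).
$$

\begin{proposition}\label{coer}
For each $M>0$ there is $\kappa>0$ such that
$$
\DD(v)\ge\kappa\int\Gamma\Phi(v)
$$
for every locally Lipschitz $v$ with $|v(z)|\le M(1+|z|)$.
\end{proposition}
\begin{proof}
We may assume that $\DD=\DD(v)$ is finite. Constants may depend on $M$. Set
$$
\rho=\int\Gamma e^v,\qquad\vt=v-\log\rho,\qquad \chi_v=\int\Gamma\chi e^{\vt}.
$$
Both $\rho$ and $\chi_v$ lie between positive constants. We have $\Phi(v)=\Phi(\vt)+(\rho-1)e^{\vt}-\log\rho$. By \eqref{wr},
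$$
\int\Gamma(\chi-1)\Phi(v)=\int\Gamma(\chi-1)\Phi(\vt)+(\rho-1)(\chi_v-1),
$$
while the last term of $\DD$ equals $\lambda(\rho-1)(\rho\chi_v-1)$. The terms of indefinite sign in $\rho-1$ cancel:
\begin{equation}\label{cancel}
\DD=\int\Gamma\chi v'^2-\lambda\int\Gamma(\chi-1)\Phi(\vt)+\lambda\chi_v(\rho-1)^2 .
\end{equation}

We apply Theorem \ref{ono} to $\vt$ in the variable $s=\int_{-\infty}^z\Gamma$, with $q=\lambda(\chi-1)$. Its hypotheses hold by Lemma \ref{chi}. By \eqref{wr}, $dQ/ds=a(\chi\Gamma'-\Gamma\chi')$. Multiplying by $ds/dz=\Gamma$ and integrating, we get
$$
Q=\frac a2\big(\chi\Gamma^2-3\Omega\big),\qquad\Omega(z)=\int_{-\infty}^z\Gamma^2\chi'=\int_{|z|}^\infty\Gamma^2|\chi'|>0 .
$$
In the variable $z$, inequality \eqref{onofri} reads
$$
\lambda\int\Gamma(\chi-1)\Phi(\vt)\le\frac a4\int\Big(\Gamma\chi-\frac{3\Omega}\Gamma\Big)v'^2 .
$$
Since $1\le a\le4$, we obtain $\DD\ge\frac34\int(\Omega/\Gamma)v'^2+\lambda\chi_v(\rho-1)^2$. This is the only place in the section where the bound on $B$ is used. It follows that for every $R$,
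\begin{equation}\label{osc}
(\rho-1)^2+\sup_{|z|\le R}|\vt(z)-\vt(0)|^2\le C_R\DD .
\end{equation}

It remains to bound $E=\int\Gamma\Phi(\vt)$. By Lemma \ref{chi}, $\chi\le1-c$ for $|z|\ge R_0$, with suitable $c,R_0>0$. Keeping only the middle term of \eqref{cancel}, we find $\DD\ge\lambda cE-C\sup_{|z|\le R_0}\vt^2$. Hence
\begin{equation}\label{E}
E\le C\DD+C\vt(0)^2 .
\end{equation}
Now use $\int\Gamma(e^{\vt}-1)=0$ and the inequality $(e^s-1)^2\le2(1+e^s)\Phi(s)$. Together with \eqref{osc}, they give
$$
|e^{\vt(0)}-1|\int_{-R}^R\Gamma\le C_R\DD^{1/2}+\Big(2\int_{|z|>R}\Gamma(1+e^{\vt})\Big)^{1/2}E^{1/2}.
$$
The last integral tends to $0$ as $R\to\infty$, uniformly in $v$. Fixing $R$ large and inserting this in \eqref{E}, we get $E\le C\DD$. Finally, $\int\Gamma\Phi(v)=E+\Phi(\log\rho)\le C\DD$ by \eqref{osc}.
\end{proof}

\subsection{Uniqueness and stability of the cline}

\begin{proof}[Proof of Theorem \ref{T1} i)]
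Let $u$ be a persistent entire solution and $v=\log(u/V)$. By Lemma \ref{small}, $u$ is bounded away from $0$ on each slab $|z|\le R$. For large $|z|$,
\begin{equation}\label{barrier}
(\Delta+r)\big(\Gamma e^{\pm|z|}\big)=\big(\lambda+a\mp2a|\Gamma'|/\Gamma\big)\Gamma e^{\pm|z|},
\end{equation}
and the factor in parentheses on the right tends to $\mp\infty$. Thus for $|z|\ge R$, with $R$ large, $\Gamma e^{|z|}$ is a supersolution and $\Gamma e^{-|z|}$ a subsolution of $\partial_t-\Delta-r+\bar u$. Lemma \ref{MP} gives $c\Gamma e^{-|z|}\le u\le C\Gamma e^{|z|}$. Hence $|v|\le C+|z|$.

Let $\rho=\bar u/\lambda=\int\Gamma e^v\,dy$. We have
$$
\partial_tv=\Delta v+2\nabla\log\Gamma\cdot\nabla v+|\nabla v|^2-\lambda(\rho-1).
$$
The function $w=\Gamma\Phi(v)$ therefore satisfies
\begin{equation}\label{ent}
\partial_tw=(\Delta+r-\lambda)w-\Gamma|\nabla v|^2-\lambda(\rho-1)\Gamma(e^v-1).
\end{equation}
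Let $\zeta(x)=\exp(-\delta\sqrt{1+|x|^2})$ with $0<\delta<1$. By Lemma \ref{chi},
$$
(\Delta+r-\lambda)(\zeta\chi)=\lambda(\chi-1)\zeta-2B\chi'\partial_1\zeta+\chi\Delta\zeta\le\big(\lambda(\chi-1)+C\delta\big)\zeta .
$$
We test \eqref{ent} against $\zeta\chi$. To justify this, insert a cutoff in $z$ and put all derivatives on the test function. The additional terms vanish in the limit, because $\chi$ and $\chi'$ are bounded and $w\le C\Gamma e^{|z|}$. The gradient term converges monotonically. Since $|\nabla v|^2\ge(\partial_yv)^2$, the function $I(t)=\iint\zeta\chi w\,dx\,dy$ satisfies
$$
I'\le-\int\zeta\,\DD\big(v(t,x,\cdot)\big)\,dx+C\delta\iint\zeta w\le-(\kappa-C\delta)\iint\zeta w .
$$
For small $\delta$ this gives $I'\le-\kappa'I$ with $\kappa'>0$. But $I$ is nonnegative and bounded on $\R$. Hence $I\equiv0$ and $u\equiv V$.
\end{proof}

For curved gradients we also need the linear version of this statement.

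\begin{proposition}\label{linliou}
The only entire solution of \eqref{lin} with $|h|\le Ce^{-|z|}$ is $h=0$.
\end{proposition}
\begin{proof}
Since $|V\bar h|\le C\Gamma$, formula \eqref{barrier} and Lemma \ref{MP} give $|h|\le C\Gamma e^{|z|}$. Let $f=h/\Gamma$ and $w=\Gamma f^2/2$. Then
$$
\partial_tw=(\Delta+r-\lambda)w-\Gamma|\nabla f|^2-\lambda\bar h\,\Gamma f .
$$
Fix $(t,x)$ and apply Proposition \ref{coer}, with $M=1$, to $\tau\max(-n,\min(f,n))$. Divide by $\tau^2$, let $\tau\to0$, and then let $n\to\infty$. This gives
$$
\int\Gamma\chi(\partial_yf)^2-\frac\lambda2\int\Gamma(\chi-1)f^2+\lambda\int\Gamma f\int\Gamma\chi f\ge\frac\kappa2\int\Gamma f^2 .
$$
Testing against $\zeta\chi$ as above shows that $w\equiv0$.
\end{proof}

\section{The case of a linear gradient. Spreading and traveling fronts.}\label{s4}

\begin{proof}[Proof of Theorem \ref{T1} ii)]
Let $(\lambda^R,\psi_R)$ be the principal Dirichlet eigenpair of $\Delta+r(y-Bx_1)$ in $\BB_R$. After a rotation the variables separate, so the top of the spectrum of this operator on $\R^{d+1}$ is $\lambda$. Hence $\lambda^R\to\lambda$ as $R\to\infty$.

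Let $K'\subset W$ be a compact neighborhood of $K$. For $c\in K'$, set $q=(c,Bc_1)$. We can fix $R$ and $\delta>0$ so that $\lambda^R-|q|^2/4\ge2\delta$ for all these $q$. Let $\Psi$ be $e^{-q\cdot(x,y)/2}\psi_R$, normalized to have maximum $1$. Since $u(1,\cdot)>0$, Lemma \ref{pers} applies with $P(t)=tq$ and $t_0=1$, uniformly in $c$. We obtain
$$
\liminf_{t\to\infty}\ \inf_{x\in tK'}u(t,x,Bx_1)>0 .
$$
Let $t_j\to\infty$ and $x_j\in t_jK$. For each fixed $(t,x)$ we have $x_j+x\in(t_j+t)K'$ when $j$ is large. Every limit of the corresponding translates of $u$ is thus a persistent entire solution, and equals $V$ by part i). This proves the convergence to $V$.

If $e$ is a unit vector in the hyperplane $\{z=0\}$, then $\Gamma(z)\exp\big(2\lambda t-\sqrt\lambda\,e\cdot(x,y)\big)$ solves $\partial_tw=\Delta w+rw$. When $u_0$ has compact support, a multiple independent of $e$ lies above $u$. Optimizing over $e$ gives
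$$
u\le C\,\Gamma(z)e^{\sqrt\lambda|z|}\exp\big(2\lambda t-\sqrt\lambda\,|(x,Bx_1)|\big),
$$
which proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} iii) and Corollary \ref{C1}]
By Lemma \ref{bound}, part ii) applies to every nonzero stationary solution and to every nonzero wave $U(x_1-ct,z)$, $c\in\R$. The former must therefore equal $V$. If $|c|<c^*$, convergence in the frame of the wave gives $U\equiv V$. In all cases, convergence at $x=0$ gives $U(-ct,\cdot)\to V$. So $U(-\infty,\cdot)=V$ if $c>0$, and $U(+\infty,\cdot)=V$ if $c<0$. Thus no front from $V$ to $0$ has speed $c<c^*$, and the waves of \cite{ACR} are such fronts for $c\ge c^*$.
\end{proof}

\section{The case of a curved gradient. Asymptotic profiles.}\label{s5}

We now assume $\lambda_{B_2}>0$. The class $\FF_\ep$ is stable under translations and locally uniform limits. If $\phi_j\in\FF_{\ep_j}$, $\ep_j\to0$ and $\phi_j(0)=0$, then a subsequence converges to $b\cdot x$ with $B_1\le|b|\le B_2$. After a rotation in $x$, section \ref{s3} applies to this limit.

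\begin{lemma}\label{stay}
If $\ep$ is small, there are positive constants $\eta'=\eta'(M)$, $\theta'=\theta'(M,\theta)$ and $T=T(M,\theta)$, independent of $\ep$ and of $\phi\in\FF_\ep$, with the following property. Let $u\le M\Theta$ be a solution for $t\ge t_0-1$, and let $u(t_0,P)\ge\theta>0$ at a point $P$ of the graph of $\phi$. Then $u(t,P)\ge\theta'$ for $t\ge t_0$, and $u(t,P)\ge\eta'$ for $t\ge t_0+T$.
\end{lemma}
\begin{proof}
A rotation turns $r(y-b\cdot x)$ into $r(\sqrt{1+|b|^2}\,y)$, which is nonincreasing in $|b|$. We can therefore fix $R$ and $\delta>0$ so that the principal eigenvalue of $\Delta+r(y-b\cdot x)$ in $\BB_R$ is at least $3\delta$ for all $|b|\le B_2$. By \eqref{flat}, that of $\Delta+r(y-\phi(x))$ in $P+\BB_R$ is at least $2\delta$ when $\ep$ is small. Let $\Psi$ be its eigenfunction with maximum $1$.

Lemma \ref{small} gives $u(t_0,\cdot)\ge\theta_1(M,\theta)>0$ on $P+\BB_R$. Lemma \ref{pers} with $q=0$ gives $\max_{P+\BB_R}u(t,\cdot)\ge\min(\theta_1e^{\delta(t-t_0)},\eta)$. A second use of Lemma \ref{small} transfers this bound to $P$.
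\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} i)]
By Lemmas \ref{bound} and \ref{stay}, all persistent entire solutions satisfy $u\le C\Theta$, and $u\ge\eta'$ on the graph, with the same constants.

Suppose that uniqueness fails for some $\phi_j\in\FF_{\ep_j}$ with $\ep_j\to0$. Let $u_j\ne u_j^*$ be persistent entire solutions. Their difference $h_j$ satisfies
$$
\partial_th_j-\Delta h_j=(r-\bar u_j)h_j-u_j^*\bar h_j .
$$
Let $N_j=\sup|h_j|/\Theta$, and let $N_j'$ be the same supremum over $|z|\le R$. We have $|u_j^*\bar h_j|\le CN_j\Theta$. Since $r(\pm\infty)=-\infty$, we can fix $R$, independently of $j$, so that Lemma \ref{MP} applies to $\pm h_j-\max(N_j',N_j/2)\Theta$. It follows that $N_j=N_j'$.

Choose $(t_j,x_j,y_j)$ with $|z|\le R$ at which $|h_j|\ge N_j\Theta/2$, and translate $(t_j,x_j,\phi_j(x_j))$ to the origin. Along a subsequence, $\phi_j$ tends to a linear function. By Theorem \ref{T1} i), both $u_j$ and $u_j^*$ tend to its cline. Hence $h_j/N_j$ tends to a nonzero entire solution of \eqref{lin} bounded by $Ce^{-|z|}$. This contradicts Proposition \ref{linliou}.

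Now fix $\ep$ small and let $u$ have an admissible datum. By Lemma \ref{stay}, every limit of $u(t_j+\cdot,\cdot)$ with $t_j\to\infty$ is a persistent entire solution. Such a solution therefore exists. Being unique, it is invariant under time shifts, and $u$ converges to it.
\end{proof}

\section{Transition fronts for a curved gradient}\label{s6}

This section proves Theorem \ref{T2} ii). As in \cite{NRRZ,Z}, the front is built from a positive solution of the equation linearized at $0$. Fix $\Lambda$ and then $\gamma\in(0,1)$ so that
\begin{equation}\label{choice}
\lambda_{B_1}<\Lambda<2\lambda_{B_2},\qquad(2+\gamma)(\Lambda-\lambda_{B_2})<\Lambda,
\end{equation}
and set $\hat\Lambda=(1+\gamma)\Lambda$. We write $f\asymp g$ when $f/g$ lies between positive constants.

With $\delta=(\Lambda-\lambda_{B_1})/2$ and $\ep$ small, we have
\begin{equation}\label{gap}
\int_{\R^2}|\nabla f|^2+(\Lambda-r)f^2\ge\delta\int_{\R^2}f^2\qquad\text{for }f\in H^1(\R^2).
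\end{equation}
To see this, localize with a partition $\sum\zeta_i^2=1$ on squares of large side $L$. The error is $O(L^{-2})\int f^2$. On a square where $r\le0$, the inequality holds with $2\delta$. Every other square is within bounded distance of the graph. There the potential differs by $o(1)$, as $\ep\to0$, from that of a linear gradient with slope in $[B_1,B_2]$, for which the inequality again holds with $2\delta$.

\subsection{Two linear problems}

\begin{lemma}\label{p}
There are a positive solution $p$ of $\Delta p+rp=\Lambda p$ and a smooth positive function $m(x)$ such that
\begin{equation}\label{pm}
-m'\asymp m,\qquad|m''|\le Cm,\qquad p\le Cm\Theta,\qquad p\asymp m\ \text{ for }|z|\le1 .
\end{equation}
The constants do not depend on small $\ep$ or on $\phi\in\FF_\ep$.
\end{lemma}
\begin{proof}
Let $D_n$ be the unit disc about $(-n,\phi(-n))$. Minimize the left side of \eqref{gap} under the constraint $\int_{D_n}f^2=1$. This gives a positive bounded $p_n\in H^1$ with $(\Lambda-\Delta-r)p_n=\beta_n\mathbf 1_{D_n}p_n$, where the numbers $\beta_n>0$ are uniformly bounded. Set $m_n(x)=p_n(x,\phi(x))$.

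Harnack's inequality gives $m_n(x)\le Ce^{C_0|x-x_0|}m_n(x_0)$, and $p_n\asymp m_n$ on each strip $|z|\le R$. For $R$ large, $\cosh(C_0(x-x_0))\Theta$ is a supersolution outside the strip. Lemma \ref{MP} bounds $p_n$ by $Cm_n(x_0)$ times this function. Taking $x=x_0$, we get $p_n\le Cm_n\Theta$, and so $\int p_n^2\,dy\asymp m_n^2$.

For $x_0>1-n$, let $\zeta=\min(1,(x-x_0)_+)$. For $f=\zeta p_n$, the left side of \eqref{gap} equals $\int\zeta'^2p_n^2$. Hence $\int_{x>x_0}p_n^2\le Cm_n(x_0)^2$.

Let $p$ be a limit of $p_n/m_n(0)$, and put $T(x_0)=\int_{x>x_0}p^2$. The estimates above give $T(x)\asymp p(x,\phi(x))^2\asymp-T'(x)$. A mollification $m$ of $\sqrt T$ satisfies \eqref{pm}.
\end{proof}

\begin{lemma}\label{phat}
Let $\omega=m^{1+\gamma}\Theta$. If $\ep$ is small, there is $\hat p\asymp\omega$ with $(\hat\Lambda-\Delta-r)\hat p\ge\omega$.
\end{lemma}
\begin{proof}
Let $f_n\ge0$ solve $(\hat\Lambda-\Delta-r)f_n=\omega$ in $\BB_n$ with zero boundary values, and extend it by $0$. We claim that $f_n\le C\omega$ for all $n$. Granting this, let $f=\lim f_n$. Since $(\hat\Lambda-\Delta-r)\omega\ge-C\omega$, we can take $\hat p=\omega+C_1f$ with $C_1$ large.

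If the claim fails for arbitrarily small $\ep$, there are $\ep_j\to0$, $\phi_j\in\FF_{\ep_j}$ and $n_j$ with $N_j=\max f_{n_j}/\omega\to\infty$. At a maximum point $(x_j,y_j)$ we have $\Delta f_{n_j}\le N_j\Delta\omega\le Cf_{n_j}$, so $(\hat\Lambda-r-C)N_j\le1$. Thus $y_j-\phi_j(x_j)$ is bounded.

Translate $(x_j,\phi_j(x_j))$ to the origin. Divide $p$ and $m$ by $m(x_j)$, and $f_{n_j}$ by $N_jm(x_j)^{1+\gamma}$. Interior and boundary elliptic estimates allow us to pass to the limit. We obtain $\phi=bx$, a pair $(p,m)$ as in Lemma \ref{p}, and a continuous $f\not\equiv0$ such that
$$
0\le f\le m^{1+\gamma}\Theta,\qquad(\hat\Lambda-\Delta-r)f\le0\ \text{ in distributions}.
$$

Let $s$ be arclength on the line $y=bx$, increasing with $x$. Let $P(s)$ and $F(s)$ be the integrals of $p\Gamma_{|b|}$ and $f\Gamma_{|b|}$ over the normal line at $s$. They converge because $\Gamma_{|b|}$ decays faster than any exponential. With $\nu^2=\Lambda-\lambda_{|b|}$, $\nu>0$, we have
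$$
P''=\nu^2P,\qquad F''\ge(\nu^2+\gamma\Lambda)F .
$$
By \eqref{pm}, $P(s)\asymp m(s/\sqrt{1+b^2})$, which tends to $0$ at $+\infty$. Hence $P=Ce^{-\nu s}$ and $0\le F\le Ce^{-(1+\gamma)\nu s}$. By \eqref{choice}, $\nu^2+\gamma\Lambda>(1+\gamma)^2\nu^2$. The maximum principle now gives $F\le\theta\cosh(\sqrt{\nu^2+\gamma\Lambda}\,s)$ for every $\theta>0$. So $f\equiv0$, a contradiction.
\end{proof}

\subsection{Construction of the front}

Set $E(t,x)=e^{\Lambda t}m(x)$ and $u^+=e^{\Lambda t}p\le CE\Theta$. Let $u_n$ solve \eqref{main} for $t>-n$, with $u_n=\min(u^+,\Theta)$ at $t=-n$. Then $u_n\le u^+$, and $u_n\le C\Theta$ by Lemma \ref{bound}. Hence $\bar u_n\le C\min(1,E)\le CE^\gamma$, and
$$
(\partial_t-\Delta-r)(u^+-u_n)=\bar u_nu_n\le CE^{1+\gamma}\Theta=Ce^{\hat\Lambda t}\omega .
$$
At $t=-n$ we have $u^+-u_n\le(CE-1)_+\Theta\le C'E^{1+\gamma}\Theta$. All these functions grow at most exponentially in space. The linear comparison principle thus gives $u^+-u_n\le Me^{\hat\Lambda t}\hat p$, with $M$ independent of $n$. A limit of the $u_n$ is an entire solution with
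$$
u\le CE\Theta,\qquad u(t,x,\phi(x))\ge cE-CE^{1+\gamma}.
$$

Fix $E_0>0$ so small that $\theta=cE_0-CE_0^{1+\gamma}>0$, and define $X(t)$ by $E(t,X(t))=E_0$. By \eqref{pm}, $X'=-\Lambda m/m'\asymp1$, and $u\to0$ as $x-X(t)\to+\infty$.

Each $x\le X(t)$ equals $X(t_0)$ for some $t_0\le t$. Lemma \ref{stay} therefore gives $u(t,x,\phi(x))\ge\theta'$ for all $x\le X(t)$. Suppose that $x_j-X(t_j)\to-\infty$. Along a subsequence, the corresponding translates of $u$ and of $V_\phi$ converge to persistent entire solutions for the same limiting function in $\FF_\ep$. These coincide by part i). Hence $u-V_\phi\to0$ behind the front, and Theorem \ref{T2} is proved.\qed

\section{The case of a steep gradient}\label{s7}

We now prove Theorem \ref{T3}. Let $a=1+B^2$ and $r=r_0-ag$, where $g$ is even, equals $z^2$ for $|z|\ge1$, and is such that $H=-\partial_z^2+g-1$ has lowest eigenvalue $0$. Then $H\Gamma=0$, so $\Gamma$ is independent of $B$, and $\lambda=r_0-a$. A parabolic rescaling, which preserves $B$, puts every quadratic $r$ in this form.

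\subsection{The dispersion relation}

Write a mode as $e^{\mu t+ikx+i\xi z}f(z)$ with $\xi=kB/a$. Equation \eqref{lin} becomes
$$
(H+s)f=-\frac\lambda a\,\Gamma e^{-i\xi z}\int e^{i\xi z}f,\qquad s=\frac{k^2}{a^2}+\frac\mu a .
$$
Suppose $\operatorname{Re}\mu\ge0$. If $k=0$, projection on $\Gamma^\perp$ shows that $f$ is a multiple of $\Gamma$. Then $\mu=-\lambda$, which is excluded. If $k\ne0$, a mode exists if and only if
\begin{equation}\label{disp}
1+\frac\lambda aJ(\xi,s)=0,\qquad J(\xi,s)=\int e^{i\xi z}(H+s)^{-1}\big(\Gamma e^{-i\xi z}\big)\,dz .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3} i)]
For $g=z^2$, $\Gamma$ is the standard Gaussian density. Mehler's formula gives
$$
e^{-tH}(\Gamma e^{-i\xi z})=\Gamma\exp\Big(-i\xi e^{-2t}z-\frac{\xi^2}4(1-e^{-4t})\Big).
$$
It follows that
$$
J(\xi,s)=\int_0^\infty e^{-st-\xi^2S(t)}\,dt,\qquad S(t)=\frac14\big(3-4e^{-2t}+e^{-4t}\big).
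$$
The function $S$ is increasing and concave. For $\operatorname{Re}s>0$, the function $e^{-t\operatorname{Re}s-\xi^2S(t)}$ is thus convex and decreases to $0$. Its cosine transform is nonnegative, as two integrations by parts show. So $\operatorname{Re}J\ge0$, and \eqref{disp} has no solution.
\end{proof}

\subsection{Instability and periodic stationary states}

\begin{proof}[Proof of Theorem \ref{T3} ii)]
For real $s>0$, $J$ is real and even in $\xi$ by symmetry. Positivity of the resolvent gives $|J|\le\int(H+s)^{-1}\Gamma=1/s$. On $\Gamma^\perp$, the resolvent is bounded from $L^2$ into the form domain of $H$, hence into $L^1$, uniformly in $s>0$. Writing $\hat f(\xi)=\int f\cos\xi z\,dz$, we get
\begin{equation}\label{pole}
J(\xi,s)=\frac{\hat\Gamma(\xi)\,\widehat{\Gamma^2}(\xi)}{s\int\Gamma^2}+O(1)\qquad\text{as }s\to0^+ .
\end{equation}

\emph{Choice of $g$.} Fix an even $\beta\in C_c^\infty(-1,1)$ with $\int\beta=2$. For large $\xi_0$, set
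$$
\Gamma=c\big(e^{-z^2/2}-e^{-3\xi_0^2/8}\beta(z)\cos\xi_0z\big)>0,\qquad g=1+\Gamma''/\Gamma,
$$
where $c$ normalizes the integral. Then $g=z^2$ for $|z|\ge1$, and $g-z^2\to0$ in $C^2$ as $\xi_0\to\infty$. In particular $g$ is convex. For large $\xi_0$,
\begin{align*}
c^{-1}\hat\Gamma(\xi_0)&=\sqrt{2\pi}\,e^{-\xi_0^2/2}-(1+o(1))e^{-3\xi_0^2/8}<0,\\
c^{-2}\widehat{\Gamma^2}(\xi_0)&=\sqrt\pi\,e^{-\xi_0^2/4}+O(e^{-3\xi_0^2/8})>0 .
\end{align*}
Fix such a $\xi_0$ and put $J_B(\xi)=J(\xi,\xi^2/B^2)$. By \eqref{pole}, $J_B(\xi_0)<0$ for all large $B$. Let $\lambda_c=-a/J_B(\xi_0)$. If $\lambda>\lambda_c$ and $\xi=\xi_0$, the left side of \eqref{disp} is negative at $\mu=0$ and tends to $1$ as $\mu\to+\infty$. This gives a mode with $\mu>0$.

\emph{Bifurcation.} Since $J_B\to0$ at infinity, there is a largest integer $j\ge1$ with $J_B(j\xi_0)=J_B(\xi_0)$. Set $k=aj\xi_0/B$. Let $\HH$ be the space of real functions $h(x,z)$ that are $2\pi/k$-periodic in $x$, satisfy $h(-x,-z)=h(x,z)$, and have $h\in H^1$ and $zh\in L^2$ over one period. The function $u=\lambda(\Gamma+h)$ solves the stationary equation if
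$$
\mathcal N(\lambda,h):=\mathcal Ah+\lambda\bar h(\Gamma+h)=0,\qquad\mathcal A=-\Delta+a(g-1).
$$
We have $\|\bar h\|_{L^2}\le C\|h\|_\HH$ and $\sup_x\int h^2dz\le C\|h\|_\HH^2$. Thus $\mathcal N$ is a smooth map from $\R\times\HH$ to $\HH^*$. Its derivative $h\mapsto\mathcal Ah+\lambda_c\Gamma\bar h$ at $(\lambda_c,0)$ is a compact perturbation of the isomorphism $\mathcal A+1$, so it is Fredholm of index $0$.

By \eqref{disp} and the choice of $j$, only the frequencies $\pm k$ contribute to the kernel. By the symmetry, the kernel is spanned by one function $h_*$, with $\bar h_*=\cos kx$. Moreover, $\Gamma\bar h_*$ is not in the range. Indeed, if $\mathcal Ah+\lambda_c\Gamma\bar h=\Gamma\cos kx$, the coefficient $\tau$ of $e^{ikx}$ in $\bar h$ would satisfy
$$
\tau=\frac{J_B(\xi_0)}a\Big(\frac12-\lambda_c\tau\Big)=\tau-\frac1{2\lambda_c},
$$
which is impossible. These are the hypotheses of the Crandall--Rabinowitz theorem \cite{CR}. It gives zeros $(\lambda,h)$ of $\mathcal N$ with $h\ne0$, arbitrarily close to $(\lambda_c,0)$.

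\emph{Positivity.} The function $u$ lies in the kernel of the self-adjoint operator $\mathcal A+\lambda\bar h$ on periodic functions. By the two bounds above, $\lambda\bar h$ is a small perturbation in the sense of quadratic forms. The second eigenvalue of $\mathcal A$ is positive, so that of $\mathcal A+\lambda\bar h$ is positive too. Thus $u$ is a ground state and has one sign. Being close to $\lambda\Gamma$, it is nonnegative. Then $-\Delta u\le r(0)u$, and local estimates for subsolutions show that $u$ is bounded. Lemma \ref{MP} gives $u\le C\Theta$. Hence $\bar u$ is bounded, and $u$ is a positive solution in our sense, different from $V$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABR} M. Alfaro, H. Berestycki and G. Raoul, The effect of climate shift on a species submitted to dispersion, evolution, growth, and nonlocal competition, \emph{SIAM J. Math. Anal.} 49 (2017).

\bibitem{ACR} M. Alfaro, J. Coville and G. Raoul, Travelling waves in a nonlocal reaction-diffusion equation as a model for a population structured by a space variable and a phenotypic trait, \emph{Comm. Partial Differential Equations} 38 (2013); arXiv:1211.3228.

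\bibitem{AP} M. Alfaro and G. Peltier, Populations facing a nonlinear environmental gradient: steady states and pulsating fronts, arXiv:2101.08078.

\bibitem{BC} H. Berestycki and G. Chapuisat, Traveling fronts guided by the environment for reaction-diffusion equations, \emph{Netw. Heterog. Media} 8 (2013); arXiv:1206.6575.

\bibitem{BH} H. Berestycki and F. Hamel, Generalized transition waves and their properties, \emph{Comm. Pure Appl. Math.} 65 (2012).

\bibitem{BJS} H. Berestycki, T. Jin and L. Silvestre, Propagation in a non local reaction diffusion equation with spatial and genetic trait structure, \emph{Nonlinearity} 29 (2016); arXiv:1411.2019.

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, Bifurcation from simple eigenvalues, \emph{J. Funct. Anal.} 8 (1971).

\bibitem{DFP} L. Desvillettes, R. Ferri\`ere and C. Pr\'evost, Infinite dimensional reaction-diffusion for population dynamics, preprint, CMLA, ENS Cachan.

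\bibitem{DEJ} J. Dolbeault, M. J. Esteban and G. Jankowiak, The Moser--Trudinger--Onofri inequality, arXiv:1403.5042.

\bibitem{GG} L. Girardin and Q. Griette, A Liouville-type result for non-cooperative Fisher--KPP systems and nonlocal equations in cylinders, arXiv:1912.06389.

\bibitem{HR} F. Hamel and L. Ryzhik, On the nonlocal Fisher--KPP equation: steady states, spreading speed and global bounds, \emph{Nonlinearity} 27 (2014).

\bibitem{LDD} O. Leimar, M. Doebeli and U. Dieckmann, Evolution of phenotypic clusters through competition and local adaptation along an environmental gradient, \emph{Evolution} 62 (2008).

\bibitem{MMP} P. Michel, S. Mischler and B. Perthame, General relative entropy inequality: an illustration on growth models, \emph{J. Math. Pures Appl.} 84 (2005).

\bibitem{NRRZ} J. Nolen, J.-M. Roquejoffre, L. Ryzhik and A. Zlato\v s, Existence and non-existence of Fisher-KPP transition fronts, \emph{Arch. Ration. Mech. Anal.} 203 (2012).

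\bibitem{O} E. Onofri, On the positivity of the effective action in a theory of random surfaces, \emph{Comm. Math. Phys.} 86 (1982).

\bibitem{P} C. Pouchol, On the stability of the state 1 in the non-local Fisher-KPP equation in bounded domains, arXiv:1801.05653.

\bibitem{Z} A. Zlato\v s, Transition fronts in inhomogeneous Fisher--KPP reaction-diffusion equations, \emph{J. Math. Pures Appl.} 98 (2012).

\end{thebibliography}

\end{document}
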